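\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem*{notation}{Notation}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\refl}{Refl}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Av}{Av}
\newcommand{\sk}{\vskip.05in}
\newcommand{\restr}{\upharpoonright}
\newcommand{\subs}{\subseteq}
\newcommand{\C}{\mathcal{C}}
\numberwithin{equation}{section}

\begin{document}
\title{Indecomposable ideals, wide squares, and simultaneous reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{square principles, stationary reflection, minimal walks, indecomposable ideals}
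\subjclass{03E05}

\begin{abstract}
We prove in {\sf ZFC} that if $\aleph_0<\kappa<\lambda=\cf(\lambda)$ and $\square(\lambda,<\!\kappa)$ holds, then every stationary subset of $\lambda$ has a family of fewer than $\kappa$ stationary subsets with no common point of reflection. This settles a problem of Hayut and Lambie-Hanson. The proof rests on a theorem connecting minimal walks with indecomposable ideals.
\end{abstract}

\maketitle

\section{Introduction}

We show that simultaneous reflection for $\theta$ stationary sets is incompatible with square sequences of width $\theta$ on a regular cardinal above $\theta^+$, no matter which cofinality the stationary sets concentrate on. Earlier theorems of this sort for infinite $\theta$ required either stationary sets of large cofinality, or a square sequence of a special form, or a stronger diagonal version of reflection. We remove all three restrictions. We also find that the width of the sequence matters only at the points of the stationary set being reflected.

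To state the problem and describe its history, we need a few definitions.

\begin{notation}
Throughout the paper, $\lambda$ is a regular uncountable cardinal.
\begin{enumerate}
\item $S^\lambda_\tau$ is the set of ordinals below $\lambda$ of cofinality $\tau$, and $S^\lambda_{\geq\tau}$ is defined similarly.
\sk
\item For a set of ordinals $C$, $\acc(C):=\{\alpha<\sup(C): 0<\alpha=\sup(C\cap\alpha)\}$.
\sk
\item $(\epsilon,\alpha)$ always denotes an open interval of ordinals.
\sk
\item Ideals on $\lambda$ are assumed to be proper and to contain the bounded sets.
\end{enumerate}
\end{notation}

\begin{definition}
A set $T\subs\lambda$ {\em reflects at} $\gamma<\lambda$ if $\cf(\gamma)>\aleph_0$ and $T\cap\gamma$ is stationary in $\gamma$. For stationary $S\subs\lambda$, the principle $\refl(\theta,S)$ says that for any family of at most $\theta$ stationary subsets of $S$, there is a $\gamma<\lambda$ at which they all reflect. The principle $\refl(<\!\kappa,S)$ says that $\refl(\theta,S)$ holds for every $\theta<\kappa$.
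\end{definition}

\begin{definition}
A {\em coherent sequence on $\lambda$} is a sequence $\bar\C=\langle\C_\delta:0<\delta<\lambda\rangle$ such that
\begin{enumerate}
\item $\C_{\beta+1}=\{\{\beta\}\}$, and for limit $\delta$, $\C_\delta$ is a non-empty family of closed unbounded subsets of $\delta$, and
\sk
\item if $C\in\C_\delta$ and $\alpha\in\acc(C)$, then $C\cap\alpha\in\C_\alpha$.
\end{enumerate}
A {\em thread} is a closed unbounded $D\subs\lambda$ with $D\cap\alpha\in\C_\alpha$ for all $\alpha\in\acc(D)$. The principle $\square(\lambda,<\!\kappa)$ asserts that there is a coherent sequence on $\lambda$ which has no thread and satisfies $|\C_\delta|<\kappa$ for all $\delta$. We write $\square(\lambda,\theta)$ for $\square(\lambda,<\!\theta^+)$, and $\square(\lambda)$ for $\square(\lambda,1)$.
\end{definition}

The principle $\square(\lambda)$ comes from Todor\v{c}evi\'c's paper~\cite{acta}, and it is well known to refute $\refl(2,S)$ for every stationary $S\subs\lambda$. Wider sequences leave room for more reflection. Cummings, Foreman, and Magidor~\cite{cfm} studied this trade-off for the weak forms of Jensen's square, and Hayut and Lambie-Hanson~\cite{hlh} took it up for the principles defined above. For uncountable $\kappa<\lambda$, the latter authors proved the following:
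\begin{itemize}
\item $\square(\lambda,<\!\aleph_0)$ refutes $\refl(2,S)$ for every stationary $S\subs\lambda$.
\sk
\item $\square(\lambda,<\!\kappa)$ refutes $\refl(<\!\kappa,S)$ for every stationary $S\subs S^\lambda_{\geq\kappa}$.
\sk
\item The restriction on $S$ can be dropped if the sequence is {\em full}. This means that for unboundedly many $\alpha$, there is a closed unbounded set of $\delta$ for which $\alpha$ is an accumulation point of some member of $\C_\delta$.
\end{itemize}
In the other direction, they used large cardinals to produce, for regular $\theta$, models in which $\square(\lambda,\theta)$ and $\refl(<\!\theta,\lambda)$ both hold. Their work left the following open:

\begin{question}[Hayut and Lambie-Hanson]
\label{mainq}
Suppose $\aleph_0<\kappa<\lambda$, and $\refl(<\!\kappa,S)$ holds for some stationary $S\subs\lambda$. Must $\square(\lambda,<\!\kappa)$ fail?
\end{question}

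The missing case includes $S\subs S^\lambda_{\aleph_0}$, which is where Martin's Maximum provides reflection~\cite{fms}. It is also the only case that arises at $\aleph_2$, since subsets of $S^{\aleph_2}_{\aleph_1}$ never reflect. Thus the first instance of the question asks whether $\refl(\aleph_0,S^{\aleph_2}_{\aleph_0})$ refutes $\square(\aleph_2,\aleph_0)$.

Fuchs~\cite{fuchs} obtained the failure of $\square(\lambda,<\!\kappa)$ from a diagonal principle, in which one reflects an entire matrix of stationary sets with $\lambda$ rows, and Fuchs and Lambie-Hanson~\cite{flh} went on to study weaker diagonal principles. Diagonal reflection is in general stronger than simultaneous reflection (see~\cite{larson} and~\cite{flh}), and to our knowledge Question~\ref{mainq} has remained open. The first part of our main theorem answers it.

\begin{mainthm}
Assume $\lambda>\aleph_1$ is regular and $S\subs\lambda$ is stationary.
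\begin{enumerate}
\sk
\item If $\aleph_0<\kappa<\lambda$ and $\square(\lambda,<\!\kappa)$ holds, then $\refl(<\!\kappa,S)$ fails. Moreover, the failure is witnessed by a family in which any finitely many sets have stationary intersection.
\sk
\item If $\square(\lambda,\aleph_0)$ holds, then $S$ can be partitioned into $\aleph_0$ stationary sets in such a way that only finitely many of them reflect at any one ordinal.
\sk
\item Let $\theta$ be an infinite cardinal with $\theta^+<\lambda$. If some coherent sequence on $\lambda$ with no thread satisfies $|\C_\delta|\leq\theta$ for all non-zero $\delta\in S$, then $\refl(\theta,S)$ fails.
\sk
\item If some coherent sequence on $\lambda$ with no thread has $\C_\delta$ finite for all non-zero $\delta\in S$, then $\refl(2,S)$ fails.
\end{enumerate}
\end{mainthm}

Parts (3) and (4) place no bound at all on $|\C_\delta|$ for $\delta\notin S$. Part (4) is a local form of Theorem~2.8 of~\cite{hlh}, and we include it because it comes at almost no cost.

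The proof uses a fact about indecomposable ideals from, and has some parallels with, Eisworth's work~\cite{eisworth} on colorings at successors of singular cardinals. He shows that weak saturation and indecomposability of an ideal together amount to an intersection property of the positive sets, and that this property bounds functions into an ordinal of suitable cofinality almost everywhere. He then obtains simultaneous reflection by bounding the suprema of closed sets below such an ordinal. He also works ``off-center'', at ordinals whose cofinality is chosen so that many minimal walks can be controlled at once.

Our argument runs in the opposite direction. Simultaneous reflection is itself an intersection property, and it can be used to control the walks down to an ordinal $\alpha$ of countable cofinality. This $\alpha$ need not belong to $S$, and it need not be an accumulation point of the sets from which the walks start. The latter point is what frees us from fullness.

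\medskip
\noindent{\sf Sketch of argument}
\medskip

\noindent Let $\bar\C$ witness $\square(\lambda,<\!\kappa)$.
\begin{enumerate}
\item Each $C\in\C_\delta$ determines a function $\rho_C:\delta\rightarrow\omega$ which counts the steps in walks that start from $C$. If $\cf(\alpha)=\aleph_0$, then there is a list of fewer than $\kappa$ ``patterns'' such that every $\rho_C$ with $\delta>\alpha$ follows one of them just below $\alpha$.
\sk
\item If $\refl(<\!\kappa,S)$ holds, then one of these patterns occurs at almost every $\delta\in S$.
\sk
\item Indecomposability forces the patterns which occur almost everywhere to form a narrow tree. Such a tree has a cofinal branch, and the branch yields a thread.
\end{enumerate}
\medskip

Section~2 contains what we need about walks. Section~3 carries out step~(3) for an arbitrary indecomposable ideal, and with finite sets of patterns in place of single ones. Section~4 builds the stationary sets which fail to reflect together, and Section~5 assembles the main theorem.

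We close the introduction by recording our other debts. Minimal walks are due to Todor\v{c}evi\'c~\cite{acta,walks}, and Lemma~\ref{threadlemma} adapts his analysis of the function $\rho_2$. Lemma~\ref{germlemma} is a standard fact about walks; a version of it for $\square(\lambda)$ is used by Rinot~\cite{rinot}. The plan of using reflection to produce a narrow tree, and then applying Kurepa's theorem~\cite{kurepa} on such trees, is that of Hayut and Lambie-Hanson~\cite{hlh}. They work with initial segments of the closed unbounded sets themselves, where we work with patterns of walks.

\section{Minimal walks and threads}

For the next three sections, we fix a coherent sequence $\bar\C$ on $\lambda$, and we choose $e_\beta\in\C_\beta$ for each non-zero $\beta<\lambda$. Our walks may use any member of $\C_\delta$ for their first step, but after that they follow the sets $e_\beta$.

\begin{definition}
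By recursion on $\delta$, we define for each $C\in\C_\delta$ a function $\rho_C:\delta\rightarrow\omega$ by
\begin{equation}
\label{rhodef}
\rho_C(\xi)=
\begin{cases}
0 &\text{if $\xi\in C$,}\\
1+\rho_{e_\beta}(\xi) &\text{if $\xi\notin C$ and $\beta=\min(C\setminus\xi)$.}
\end{cases}
\end{equation}
\end{definition}

In the second case we have $\xi<\beta<\delta$, so the recursion makes sense. Notice that $C$ is exactly the set on which $\rho_C$ vanishes. Also, $\rho_C(\xi)$ depends only on $\xi$ and $\min(C\setminus\xi)$, and therefore
\begin{equation}
\label{coherence}
\alpha\in\acc(C)\Longrightarrow \rho_{C\cap\alpha}=\rho_C\restr\alpha.
\end{equation}
Our first lemma says that a weak form of~(\ref{coherence}) holds at every limit ordinal $\alpha$.

\begin{lemma}
\label{germlemma}
Suppose $\alpha$ is a limit ordinal, $\alpha\leq\delta<\lambda$, and $C\in\C_\delta$. Then there are $\epsilon<\alpha$, $n<\omega$, and $D\in\C_\alpha$ such that
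\begin{equation}
\label{germ}
\rho_C(\xi)=n+\rho_D(\xi)\text{ for all }\xi\in(\epsilon,\alpha).
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $\delta$. If $\delta=\alpha$ or $\alpha\in\acc(C)$, then we may take $\epsilon=n=0$ and $D=C\cap\alpha$. Otherwise, $\alpha<\delta$ and $\epsilon_0:=\sup(C\cap\alpha)<\alpha$. Let $\beta=\min(C\setminus\alpha)$. Then $\alpha\leq\beta<\delta$, and $\rho_C(\xi)=1+\rho_{e_\beta}(\xi)$ for every $\xi\in(\epsilon_0,\alpha)$. If $\epsilon_1$, $n$, and $D$ work for $e_\beta$, then $\max\{\epsilon_0,\epsilon_1\}$, $n+1$, and $D$ work for $C$.
\end{proof}

\begin{definition}
In the situation of Lemma~\ref{germlemma}, $\gamma^*(\alpha,C)$ is the least $\epsilon<\alpha$ for which~(\ref{germ}) holds for some $n<\omega$ and $D\in\C_\alpha$.
\end{definition}

Since $\gamma^*(\alpha,C)$ is determined by $\rho_C\restr\alpha$, it follows from~(\ref{coherence}) that
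\begin{equation}
\label{gammacoh}
\alpha<\delta\in\acc(C)\Longrightarrow\gamma^*(\alpha,C\cap\delta)=\gamma^*(\alpha,C).
\end{equation}

The next lemma will be our source of threads.

\begin{lemma}
\label{threadlemma}
Assume $|\C_\alpha|<\lambda$ for stationarily many $\alpha$. Suppose $\epsilon<\lambda$, and $b:(\epsilon,\lambda)\rightarrow\omega$ is such that for each $\alpha\in(\epsilon,\lambda)$, there are $\delta>\alpha$ and $C\in\C_\delta$ with $b\restr(\epsilon,\alpha)\subs\rho_C$. Then $\bar\C$ has a thread.
\end{lemma}
\begin{proof}
Let $n$ be the least value that $b$ takes on an unbounded set. After increasing $\epsilon$ and restricting $b$, we may assume $b(\xi)\geq n$ for all $\xi\in(\epsilon,\lambda)$. Define
\begin{equation*}
D:=\{\xi\in(\epsilon,\lambda):b(\xi)=n\}.
\end{equation*}

Fix $\alpha\in\acc(D)$. By induction on $k\leq n$, we find $\delta_k>\alpha$ and $C_k\in\C_{\delta_k}$ such that
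\begin{equation}
\label{peel}
\rho_{C_k}(\xi)=b(\xi)-k\text{ whenever }\epsilon<\xi\leq\alpha.
\end{equation}
For $k=0$, we apply our hypothesis to $\alpha+1$. If $k<n$, then~(\ref{peel}) tells us that $C_k$ contains no $\xi$ with $\epsilon<\xi\leq\alpha$. The ordinal $\delta_{k+1}:=\min(C_k\setminus\alpha)$ is therefore greater than $\alpha$, and it is equal to $\min(C_k\setminus\xi)$ for all such $\xi$. By~(\ref{rhodef}), we can take $C_{k+1}=e_{\delta_{k+1}}$.

The case $k=n$ of~(\ref{peel}) shows that $C_n$ and $D$ contain the same ordinals $\xi$ with $\epsilon<\xi\leq\alpha$. Thus $\alpha\in\acc(C_n)\subs C_n$, and so $\alpha\in D$. Furthermore, the set $D_\alpha:=C_n\cap\alpha$ satisfies
\begin{equation*}
D_\alpha\in\C_\alpha\quad\text{and}\quad D_\alpha\setminus(\epsilon+1)=D\cap\alpha.
\end{equation*}

In particular, $D$ is closed and unbounded, and we can choose $\alpha_0\in\acc(D)$ with $|\C_{\alpha_0}|<\lambda$. For each larger $\alpha\in\acc(D)$ we have $D_\alpha\cap\alpha_0\in\C_{\alpha_0}$, so there is a single $D^*$ such that $D_\alpha\cap\alpha_0=D^*$ for unboundedly many $\alpha$. For these $\alpha$, we have
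\begin{equation*}
(D^*\cup D)\cap\alpha=D_\alpha\in\C_\alpha.
\end{equation*}
Since $\bar\C$ is coherent, it follows that $D^*\cup D$ is a thread.
\end{proof}

\section{Indecomposability and unavoidable sets}

We now bring ideals into the picture. Recall that for a regular cardinal $\tau$, an ideal is {\em $\tau$-indecomposable} if it is closed under increasing unions of length $\tau$. We use this property in the following form, which comes from Section~2 of~\cite{eisworth}.

\begin{proposition}
\label{indec}
Let $I$ be a $\tau$-indecomposable ideal on $\lambda$, where $\tau$ is regular. Suppose $X\notin I$, and $\lambda\setminus A_i\in I$ for each $i<\tau$. Then some $\delta\in X$ belongs to $A_i$ for $\tau$ many $i$.
\end{proposition}
\begin{proof}
The sets $B_i:=\lambda\setminus\bigcup_{i\leq j<\tau}A_j$ form an increasing sequence of members of $I$, so their union is in $I$. Any $\delta\in X$ outside of this union lies in $A_j$ for unboundedly many $j<\tau$.
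\end{proof}

\begin{definition}
Let $I$ be an ideal on $\lambda$, and suppose $\epsilon<\alpha<\lambda$.
\begin{enumerate}
\item A {\em pattern on $(\epsilon,\alpha)$} is a function from $(\epsilon,\alpha)$ to $\omega$.
\sk
\item For $\delta\in(\alpha,\lambda)$, we let
\begin{equation*}
W(\delta,\epsilon,\alpha):=\{\rho_C\restr(\epsilon,\alpha):C\in\C_\delta\}.
\end{equation*}
\item If $K$ is a set of patterns on $(\epsilon,\alpha)$, then
\begin{equation*}
\Av(K):=\{\delta\in(\alpha,\lambda):K\cap W(\delta,\epsilon,\alpha)=\emptyset\}.
\end{equation*}
We say that $K$ is {\em unavoidable} if $\Av(K)\in I$.
\end{enumerate}
\end{definition}

The interval involved in $\Av(K)$ will always be clear from context. The empty set is never unavoidable. If $K$ is an unavoidable set of patterns on $(\epsilon,\alpha)$ and $\epsilon<\eta<\alpha$, then
\begin{equation*}
K\restr\eta:=\{t\restr(\epsilon,\eta):t\in K\}
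\end{equation*}
is unavoidable too, because $\Av(K\restr\eta)\subs\Av(K)\cup(\alpha+1)$.

The following theorem does most of the work in this paper.

\begin{theorem}
\label{avoid}
Assume that $\bar\C$ has no thread, and that $|\C_\alpha|<\lambda$ for stationarily many $\alpha$. Let $\tau<\lambda$ be an infinite regular cardinal, and let $I$ be a $\tau$-indecomposable ideal on $\lambda$ such that $\{\delta:|\C_\delta|\geq\tau\}\in I$. Then there is a closed unbounded set $E\subs\lambda$ of limit ordinals such that whenever $\epsilon<\alpha\in E$, no finite set of patterns on $(\epsilon,\alpha)$ is unavoidable.
\end{theorem}
\begin{proof}
It is enough to find, for each $\epsilon<\lambda$, an ordinal $g(\epsilon)\in(\epsilon,\lambda)$ such that no finite set of patterns on $(\epsilon,g(\epsilon))$ is unavoidable. The same then holds on $(\epsilon,\alpha)$ for every $\alpha\geq g(\epsilon)$, and we can let $E$ consist of the limit ordinals closed under $g$.

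Suppose this fails for $\epsilon$. For each $\alpha\in(\epsilon,\lambda)$, let $n(\alpha)<\omega$ be the least size of an unavoidable set of patterns on $(\epsilon,\alpha)$. Restrictions of unavoidable sets are unavoidable, so $n(\alpha)$ is a non-decreasing function of $\alpha$. Since $\lambda$ has uncountable cofinality, there are $\alpha_0>\epsilon$ and $n\geq 1$ such that $n(\alpha)=n$ whenever $\alpha_0\leq\alpha<\lambda$.

For these $\alpha$, let $\mathcal{K}_\alpha$ be the collection of all unavoidable sets of exactly $n$ patterns on $(\epsilon,\alpha)$, and define
\begin{equation*}
L_\alpha:=\bigcup\mathcal{K}_\alpha.
\end{equation*}
Each $L_\alpha$ is non-empty. If $\alpha_0\leq\eta<\alpha$ and $K\in\mathcal{K}_\alpha$, then $K\restr\eta$ is an unavoidable set of size at most $n$, and so it is in $\mathcal{K}_\eta$. Thus
\begin{equation}
\label{tree}
t\in L_\alpha\Longrightarrow t\restr(\epsilon,\eta)\in L_\eta.
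\end{equation}

\begin{claim}
\label{realized}
If $t\in L_\alpha$, then $t\subs\rho_C$ for some $\delta>\alpha$ and $C\in\C_\delta$.
\end{claim}
\begin{proof}
Choose $K\in\mathcal{K}_\alpha$ containing $t$. If the claim fails, then $\Av(K\setminus\{t\})=\Av(K)$, and this contradicts the minimality of $n$.
\end{proof}

\begin{claim}
\label{narrow}
$|L_\alpha|<\tau$ whenever $\alpha_0\leq\alpha<\lambda$.
\end{claim}
\begin{proof}
If not, then $|\mathcal{K}_\alpha|\geq\tau$. The members of $\mathcal{K}_\alpha$ all have the same finite size and $\tau$ is regular, so there are distinct $K_i\in\mathcal{K}_\alpha$ for $i<\tau$ forming a $\Delta$-system. Its root $R$ has fewer than $n$ elements, and therefore
\begin{equation*}
X:=\{\delta\in\Av(R):|\C_\delta|<\tau\}\notin I.
\end{equation*}
We apply Proposition~\ref{indec} to $X$ and the sets $A_i:=\lambda\setminus\Av(K_i)$. This gives us a $\delta\in X$ for which $W(\delta,\epsilon,\alpha)$ meets $\tau$ many of the sets $K_i$. Since $W(\delta,\epsilon,\alpha)$ is disjoint from $R$, it meets $\tau$ many of the pairwise disjoint sets $K_i\setminus R$. This is impossible, as $|W(\delta,\epsilon,\alpha)|\leq|\C_\delta|<\tau$.
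\end{proof}

We finish with the usual proof that a narrow tree has a cofinal branch. For each $\alpha\in S^\lambda_\tau$ above $\alpha_0$, choose $t_\alpha\in L_\alpha$. By Claim~\ref{narrow}, there is an $\eta_\alpha$ with $\alpha_0\leq\eta_\alpha<\alpha$ such that distinct members of $L_\alpha$ have distinct restrictions to $(\epsilon,\eta_\alpha)$. Fodor's Lemma and a second use of Claim~\ref{narrow} give us a stationary set $A$ on which $\eta_\alpha$ has a constant value $\eta$ and $t_\alpha\restr(\epsilon,\eta)$ is constant as well.

If $\alpha<\alpha'$ are in $A$, then $t_{\alpha'}\restr(\epsilon,\alpha)$ is in $L_\alpha$ by~(\ref{tree}). It agrees with $t_\alpha$ on $(\epsilon,\eta)$, and so it is equal to $t_\alpha$. Thus $b:=\bigcup_{\alpha\in A}t_\alpha$ is a function from $(\epsilon,\lambda)$ to $\omega$. By Claim~\ref{realized}, it satisfies the hypothesis of Lemma~\ref{threadlemma}. We conclude that $\bar\C$ has a thread, which is a contradiction.
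\end{proof}

\section{Off-center patterns and reflection}

Our task in this section is to convert Theorem~\ref{avoid} into failures of reflection. We work under the following assumptions:
\begin{itemize}
\item $\bar\C$ has no thread,
\sk
\item $\tau<\lambda$ is an infinite regular cardinal, and
\sk
\item $S\subs\lambda$ is stationary, and $|\C_\delta|<\tau$ for all non-zero $\delta\in S$.
\end{itemize}

Let $I$ be the ideal of sets whose intersection with $S$ is non-stationary. This ideal is $\lambda$-complete, and hence $\tau$-indecomposable. All the hypotheses of Theorem~\ref{avoid} are satisfied, so we may fix a closed unbounded set $E$ of limit ordinals such that
\begin{equation}
\label{stationary}
S\cap\Av(K)\text{ is stationary}
\end{equation}
whenever $\epsilon<\alpha\in E$ and $K$ is a finite set of patterns on $(\epsilon,\alpha)$.

The connection with reflection comes from the following observation.

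\begin{lemma}
\label{noreflect}
Let $K$ be a set of patterns on $(\epsilon,\alpha)$. If $\Av(K)$ reflects at $\gamma$, then $\gamma>\alpha$ and $\rho_{e_\gamma}\restr(\epsilon,\alpha)\notin K$.
\end{lemma}
\begin{proof}
Since $\cf(\gamma)>\aleph_0$, the set $\acc(e_\gamma)$ is closed and unbounded in $\gamma$. Choose $\delta\in\Av(K)\cap\acc(e_\gamma)$. Then $\alpha<\delta<\gamma$ and $e_\gamma\cap\delta\in\C_\delta$. By~(\ref{coherence}), the pattern $\rho_{e_\gamma}\restr(\epsilon,\alpha)$ is in $W(\delta,\epsilon,\alpha)$, and this set is disjoint from $K$.
\end{proof}

Next we list the patterns supplied by Lemma~\ref{germlemma}. Given $\epsilon<\alpha\in E$, define
\begin{equation*}
P(\epsilon,\alpha):=\{(n+\rho_D)\restr(\epsilon,\alpha):n<\omega\text{ and }D\in\C_\alpha\}.
\end{equation*}
This set has size at most $\aleph_0+|\C_\alpha|$, and for any $\delta>\alpha$ and $C\in\C_\delta$,
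\begin{equation}
\label{listed}
\gamma^*(\alpha,C)\leq\epsilon\Longrightarrow\rho_C\restr(\epsilon,\alpha)\in P(\epsilon,\alpha).
\end{equation}
To use this at a point of reflection $\gamma$, we need a bound on $\gamma^*(\alpha,e_\gamma)$. When the cofinality of $\alpha$ is small, we can afford to try cofinally many bounds at once.

\begin{proposition}
\label{smallcof}
For each $\alpha\in E$, there is a family of at most $\cf(\alpha)+|\C_\alpha|$ subsets of $S$ such that any finitely many of them have stationary intersection, but there is no ordinal at which they all reflect.
\end{proposition}
\begin{proof}
Let $Y$ be a cofinal subset of $\alpha$ of size $\cf(\alpha)$. For $\epsilon\in Y$ and $t\in P(\epsilon,\alpha)$, define
\begin{equation*}
T_t:=S\cap\Av(\{t\}).
\end{equation*}
Since $\cf(\alpha)$ is infinite, there are at most $\cf(\alpha)+|\C_\alpha|$ such sets.

Given finitely many patterns $t_i\in P(\epsilon_i,\alpha)$, let $\epsilon$ be the largest of the $\epsilon_i$, and let $K$ consist of the patterns $t_i\restr(\epsilon,\alpha)$. Then $S\cap\Av(K)$ is contained in every $T_{t_i}$, and it is stationary by~(\ref{stationary}).

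Now suppose that all of the sets $T_t$ reflect at $\gamma$. Then $\gamma>\alpha$, and we can choose $\epsilon\in Y$ above $\gamma^*(\alpha,e_\gamma)$. The pattern $t:=\rho_{e_\gamma}\restr(\epsilon,\alpha)$ is in $P(\epsilon,\alpha)$ by~(\ref{listed}). Lemma~\ref{noreflect} tells us that $T_t$ does not reflect at $\gamma$, and we have a contradiction.
\end{proof}

When everything at $\alpha$ is countable, the finite sets of patterns can be arranged in a single sequence, and we get a stronger conclusion.

\begin{proposition}
\label{countable}
If there is an $\alpha\in E$ of countable cofinality with $\C_\alpha$ countable, then $S$ can be partitioned into stationary sets $\langle S_j:j<\omega\rangle$ such that only finitely many $S_j$ reflect at any one ordinal.
\end{proposition}
\begin{proof}
Let $\langle\epsilon_m:m<\omega\rangle$ be increasing and cofinal in $\alpha$, and let $\langle D_k:k<\omega\rangle$ enumerate $\C_\alpha$, with repetitions allowed. For $m<\omega$, we define
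\begin{equation*}
K_m:=\{(n+\rho_{D_k})\restr(\epsilon_m,\alpha):n,k\leq m\}\quad\text{and}\quad T_m:=S\cap\Av(K_m).
\end{equation*}
Each $T_m$ is stationary by~(\ref{stationary}). The restriction of a member of $K_m$ to $(\epsilon_{m+1},\alpha)$ is in $K_{m+1}$, and so $T_{m+1}\subs T_m$.

If $\alpha<\gamma<\lambda$, then Lemma~\ref{germlemma} gives an $m$ with $\rho_{e_\gamma}\restr(\epsilon_m,\alpha)\in K_m$. For this $m$ we have $\gamma\notin T_m$, and $T_m$ does not reflect at $\gamma$ by Lemma~\ref{noreflect}. If $\gamma\leq\alpha$, then both statements hold for every $m$. Thus $\bigcap_{m<\omega}T_m=\emptyset$, and only finitely many $T_m$ reflect at any one ordinal.

It follows that each $T_m$ is the union of the sets $T_k\setminus T_{k+1}$ for $k\geq m$, so infinitely many of these differences are stationary. We can therefore choose $m_0<m_1<\cdots$ so that each $T_{m_j}\setminus T_{m_{j+1}}$ is stationary. Let $S_0=S\setminus T_{m_1}$, and let $S_j=T_{m_j}\setminus T_{m_{j+1}}$ for $j\geq 1$. These sets form the required partition.
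\end{proof}

For parts (3) and (4) of the main theorem we must take $\alpha$ from $S$, as we know nothing about the size of $\C_\alpha$ elsewhere. The cofinality of $\alpha$ may then be too large for Proposition~\ref{smallcof} to help. In that case, however, all the walks from a given $\delta\in S$ down to $\alpha$ have a common bound, just as in Section~6 of~\cite{eisworth}.

\begin{proposition}
\label{largecof}
Suppose $\alpha\in E$ and $\cf(\alpha)\geq\tau$. Then $\refl(\aleph_0+|\C_\alpha|,S)$ fails. If in addition $\tau=\aleph_0$ and $\C_\alpha$ is countable, then $\refl(2,S)$ fails.
\end{proposition}
\begin{proof}
For each $\delta\in S$ above $\alpha$ we have $|\C_\delta|<\cf(\alpha)$, and so
\begin{equation*}
\sup\{\gamma^*(\alpha,C):C\in\C_\delta\}<\alpha.
\end{equation*}
Let $T^*\subs S\setminus(\alpha+1)$ be a stationary set on which this supremum has a constant value $\epsilon$. Consider the family consisting of $T^*$ and the sets $S\cap\Av(\{t\})$ for $t\in P(\epsilon,\alpha)$. Its members are stationary by~(\ref{stationary}), and there are at most $\aleph_0+|\C_\alpha|$ of them.

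Suppose $T^*$ reflects at $\gamma$, and choose $\delta\in T^*\cap\acc(e_\gamma)$. By~(\ref{gammacoh}),
\begin{equation*}
\gamma^*(\alpha,e_\gamma)=\gamma^*(\alpha,e_\gamma\cap\delta)\leq\epsilon.
\end{equation*}
Thus $t:=\rho_{e_\gamma}\restr(\epsilon,\alpha)$ is in $P(\epsilon,\alpha)$, and $S\cap\Av(\{t\})$ does not reflect at $\gamma$ by Lemma~\ref{noreflect}. This establishes the first statement.

Under the additional assumptions, (\ref{listed}) shows that $W(\delta,\epsilon,\alpha)$ is a finite subset of the countable set $P(\epsilon,\alpha)$ for every $\delta\in T^*$. Let $T_0\subs T^*$ be a stationary set on which $W(\delta,\epsilon,\alpha)$ has a constant value $K$, and let $T_1$ be the stationary set $S\cap\Av(K)$. If $T_0$ reflects at $\gamma$, then $T_0$ meets $\acc(e_\gamma)$, and so $\rho_{e_\gamma}\restr(\epsilon,\alpha)\in K$ by~(\ref{coherence}). Lemma~\ref{noreflect} now tells us that $T_1$ does not reflect at $\gamma$.
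\end{proof}

\section{Conclusions}

All that remains is to choose $\tau$ and $\alpha$ correctly in each case.

\begin{theorem}[Main Theorem]
Assume $\lambda>\aleph_1$ is regular and $S\subs\lambda$ is stationary.
\begin{enumerate}
\sk
\item If $\aleph_0<\kappa<\lambda$ and $\square(\lambda,<\!\kappa)$ holds, then $\refl(<\!\kappa,S)$ fails. Moreover, the failure is witnessed by a family in which any finitely many sets have stationary intersection.
\sk
\item If $\square(\lambda,\aleph_0)$ holds, then $S$ can be partitioned into $\aleph_0$ stationary sets in such a way that only finitely many of them reflect at any one ordinal.
\sk
\item Let $\theta$ be an infinite cardinal with $\theta^+<\lambda$. If some coherent sequence on $\lambda$ with no thread satisfies $|\C_\delta|\leq\theta$ for all non-zero $\delta\in S$, then $\refl(\theta,S)$ fails.
\sk
\item If some coherent sequence on $\lambda$ with no thread has $\C_\delta$ finite for all non-zero $\delta\in S$, then $\refl(2,S)$ fails.
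\end{enumerate}
\end{theorem}
\begin{proof}
For (1), let $\bar\C$ witness $\square(\lambda,<\!\kappa)$. Since $\aleph_0<\kappa<\lambda$, we may shrink $S$ and assume that there is an infinite $\theta<\kappa$ with $|\C_\delta|\leq\theta$ for all $\delta\in S$. The assumptions of Section~4 then hold with $\tau=\theta^+\leq\kappa<\lambda$. Let $E$ be the closed unbounded set fixed there, and choose $\alpha\in E$ of countable cofinality. We have $\cf(\alpha)+|\C_\alpha|<\kappa$, and so Proposition~\ref{smallcof} provides the family we need.

For (2), we take $\tau=\aleph_1$ and apply Proposition~\ref{countable} to any $\alpha\in E$ of countable cofinality.

For (3), we take $\tau=\theta^+$ and choose $\alpha\in S\cap E$, so that $|\C_\alpha|\leq\theta$. If $\cf(\alpha)\leq\theta$, then $\refl(\theta,S)$ fails by Proposition~\ref{smallcof}. Otherwise $\cf(\alpha)\geq\tau$, and it fails by Proposition~\ref{largecof}.

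Finally, for (4) we take $\tau=\aleph_0$, choose $\alpha\in S\cap E$, and use the second statement of Proposition~\ref{largecof}.
\end{proof}

In particular, the failures of square that Fuchs~\cite{fuchs} derived from diagonal reflection at countable cofinality already follow from simultaneous reflection.

\begin{corollary}
$\refl(\aleph_0,S^{\aleph_2}_{\aleph_0})$ implies that $\square(\aleph_2,\aleph_0)$ fails. For regular $\lambda>\aleph_2$, $\refl(\aleph_1,S^\lambda_{\aleph_0})$ implies that $\square(\lambda,\aleph_1)$ fails.
\end{corollary}

We end by considering how much room there is for improvement. The requirement $\kappa<\lambda$ in part (1) is needed. If a weakly compact cardinal is L\'evy collapsed to $\aleph_2$, then $\refl(\aleph_1,S^{\aleph_2}_{\aleph_0})$ holds by an argument of Baumgartner~\cite{baumgartner}, while $\square(\aleph_2,\aleph_1)$ follows from the Continuum Hypothesis.

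The models of Hayut and Lambie-Hanson mentioned in the introduction show that for regular $\theta$, we cannot get by with fewer than $\theta$ stationary sets when the width is $\theta$. We do not know what happens for singular widths.

\begin{question}
Suppose $\theta$ is singular, $\theta^+<\lambda$, and $\square(\lambda,\theta)$ holds. Must $\refl(<\!\theta,S)$ fail for every stationary $S\subs\lambda$?
\end{question}

The proof of part (2) depends on the fact that a countable set of patterns is an increasing union of finite sets. We do not know if the result itself is special to countable width.

\begin{question}
Suppose $\aleph_1<\kappa<\lambda$ and $\square(\lambda,<\!\kappa)$ holds. Given a stationary $S\subs\lambda$, must there be an infinite regular $\sigma<\kappa$ and a partition of $S$ into $\sigma$ stationary sets, fewer than $\sigma$ of which reflect at any one ordinal?
\end{question}

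\end{document}
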